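# Charged scalars in $B\to D^*\tau\nu$: a ceiling from leptonic decays and a complete test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charged Higgs bosons remain a candidate explanation of the excess in $B\to D^{(*)}\tau\nu$. We derive a sharp, form-factor-independent ceiling on the $B\to D^*\tau\nu$ spectrum for any number of Higgs doublets with complex, non-universal, flavor-diagonal quark couplings. Unless the light-quark couplings are large, it limits the enhancement of $R(D^*)$ to about 2%. We then construct a non-negative observable from visible momenta. Together with the transverse $D^*$ rate, it gives a necessary and sufficient condition for new physics to be purely scalar. The test covers all dimension-six operators and any number of neutrinos, massless or massive, and needs no form-factor values. One weighted rate cannot suffice.

## 1. Introduction

The ratios $R(D^{(*)})=\mathrm{Br}(\bar B\to D^{(*)}\tau\bar\nu)/\mathrm{Br}(\bar B\to D^{(*)}\ell\bar\nu)$, with $\ell=e,\mu$, still lie above their Standard Model (SM) values. Recent averages and predictions are [1,2]

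$$
R(D)=0.358(24)\quad[\text{SM: }0.296(4)],\qquad R(D^*)=0.278(10)\quad[\text{SM: }0.254(5)].\tag{1}
$$

Celis, Jung, Li and Pich studied this excess in two-Higgs-doublet models [3–5]. Their fits showed that family-universal couplings cannot accommodate $R(D^*)$ together with leptonic meson decays. They also identified two observables that scalar exchange leaves unchanged: the normalized rate $X_1$ for transverse $D^*$ mesons, and the normalized rate $X_2$ for negative-helicity $\tau$ leptons. A deviation in either would exclude their scalar scenario, but agreement would not establish it.

This leaves two questions:

- **A)** Can charged Higgs bosons raise $R(D^*)$ once family universality is given up?
- **B)** Which measurements would establish that a new contribution is purely scalar?

Section 2 treats the first question. Solutions with flavor-changing neutral couplings are known [6,7], and flavor structures have been compared in [5,8]. We give an exact inequality for all flavor-diagonal models, including generalized alignment [9].

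Section 3 treats the second. Earlier work provides relations that hold without tensor operators [10], form-factor-independent universality tests [11], and observables specific to right-handed [12] or massive [13] neutrinos. To our knowledge, none has been shown to be sufficient against the full operator basis. The use of visible $\tau$ decay products follows [12,14–16]. The idea of excluding many couplings with a positive combination of observables comes from muon decay [17].

Throughout, the light-lepton semileptonic modes are taken to be SM-like, with $m_\ell$ neglected. We use narrow widths and omit QED corrections.

## 2. Explaining the excess with flavor-diagonal couplings

Heavy charged scalars give, at tree level,

$$
\mathcal L=-\frac{4G_F}{\sqrt2}\sum_{ij}V_{ij}\Big\{[\bar u_i\gamma^\mu P_Ld_j][\bar\tau\gamma_\mu P_L\nu_\tau]+\sum_a[\bar u_i(g_L^{ij,a}P_L+g_R^{ij,a}P_R)d_j][\bar\tau P_a\nu_a]\Big\}+\text{h.c.}\tag{2}
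$$

In this section $a$ runs over massless neutrinos of either chirality, with projector $P_a$. We regard $\epsilon_{ij}=g_R^{ij}-g_L^{ij}$ as a complex vector in the index $a$, and write $e$ for the unit vector along $\nu_\tau$.

The axial Ward identity relates the pseudoscalar matrix elements to the SM ones [4]. For a meson $P=\bar u_id_j$,

$$
r_P\equiv\frac{\Gamma(P\to\tau\nu)}{\Gamma_{\rm SM}(P\to\tau\nu)}=\|e+x_P\epsilon_{ij}\|^2,\qquad x_P=\frac{m_P^2}{m_\tau(m_i+m_j)}.\tag{3}
$$

For $B\to D^*\tau\nu$,

$$
\frac{d\Gamma}{dq^2}=\Gamma_1(q^2)+\Gamma_t(q^2)\,\|e+x\,\epsilon_{cb}\|^2,\qquad x=\frac{q^2}{m_\tau(m_b+m_c)},\tag{4}
$$

where $\Gamma_1,\Gamma_t\ge0$ are the SM spin-one and timelike contributions.

Suppose that every doublet has diagonal couplings in the quark mass basis. Each charged mass eigenstate $H_k^+$ then couples to $\bar u_iV_{ij}(\rho^k_{d_j}P_R-\rho^{k*}_{u_i}P_L)d_j$, with arbitrary complex numbers $\rho$. After summing over $k$, $g_R^{ij}=R_j$ depends only on the down-type flavor and $g_L^{ij}=L_i$ only on the up-type flavor. QCD running preserves this structure. Hence

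$$
\epsilon_{cb}=\epsilon_{ub}+\epsilon_{cj}-\epsilon_{uj},\qquad j=d,s.\tag{5}
$$

Write $D_d=D^+$, $w_B=x/x_B$ and $w_j=x/x_{D_j}$. Equation (5) becomes

$$
e+x\epsilon_{cb}=(1-w_B-w_j)\,e+w_B\,(e+x_B\epsilon_{ub})+w_j\,(e+x_{D_j}\epsilon_{cj})-x\epsilon_{uj}.\tag{6}
$$

At $\mu=m_b$ we take $(m_b,m_c,m_s)=(4.18,\,0.92,\,0.078)$ GeV. Then $x_B=3.75$, $x_{D_s}=2.18$ and $x_D=2.13$, while $x\le1.18$ over the whole phase space. It follows that $w_B+w_j<0.88$.

Apart from its last term, (6) is therefore a convex combination of the SM amplitude and two measured leptonic amplitudes. The triangle inequality gives the answer to question A.

**Result A.** *For any number of doublets with flavor-diagonal quark couplings, at every $q^2$ and for both $j=d,s$,*

$$
\frac{d\Gamma}{dq^2}\le\Gamma_1+\Gamma_t\,(1+x\bar\epsilon_j)^2,\qquad
\bar\epsilon_j=\frac{\sqrt{r_B}-1}{x_B}+\frac{\sqrt{r_{D_j}}-1}{x_{D_j}}+\|\epsilon_{uj}\|.\tag{7}
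$$

*For each $j$ the bound is sharp.*

For sharpness, note that $\epsilon_{ub}$, $\epsilon_{cj}$ and $\epsilon_{uj}$ are independent already with two doublets. Choose them so that all four terms of (6) are non-negative multiples of $e$. This gives equality at all $q^2$ simultaneously.

In particular, if the two leptonic rates are SM-like and $\epsilon_{uj}=0$, scalars cannot raise the spectrum anywhere. This holds for all form factors and all phases.

To obtain numbers, we use the measured branching fractions [18] and adopt the limits in the last column below. Each lies more than two standard deviations above the measurement.

| Mode | Measured | SM (approximate) | Adopted limit |
|---|---|---|---|
| $B\to\tau\nu$ | $(1.09\pm0.24)\times10^{-4}$ | $0.87\times10^{-4}$ | $r_B\le2$ |
| $D_s\to\tau\nu$ | $(5.36\pm0.10)\times10^{-2}$ | $5.2\times10^{-2}$ | $r_{D_s}\le1.1$ |
| $D\to\tau\nu$ | $(9.9\pm1.2)\times10^{-4}$ | $10.7\times10^{-4}$ | $r_D\le1.2$ |

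These limits give $\bar\epsilon_s\le0.14+\|\epsilon_{us}\|$ and $\bar\epsilon_d\le0.16+\|\epsilon_{ud}\|$. The right side of (7) is the spectrum for one real coupling, whose integral is given in [19]:

$$
R(D^*)/R(D^*)_{\rm SM}\le1+0.11\,\bar\epsilon_j+0.04\,\bar\epsilon_j^{\,2}.\tag{8}
$$

The coefficients have uncertainties of about 10%. There are three consequences.

- **Family-universal couplings.** Here $R_s=(m_s/m_b)R_b$ and $L_u=(m_u/m_c)L_c$. The leptonic limits give $\|R_b\|\le0.66$ and $\|L_c\|\le0.96$, so $\|\epsilon_{us}\|\le0.015$. The enhancement is below 2%, which explains the fit result of [3].
- **Non-universal couplings.** A 10% enhancement needs $\bar\epsilon_j\ge0.72$. Both $\|\epsilon_{us}\|$ and $\|\epsilon_{ud}\|$ must then exceed $0.5$. This conclusion uses only low-energy data.
- **Scalars too heavy to be produced at the LHC.** The $\tau\nu$ tail gives $\|\epsilon_{ud}\|\lesssim0.01$ [20], so the enhancement is again at most about 2%.

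Without very large light-quark couplings, raising $R(D^*)$ thus requires off-diagonal Yukawa couplings. The argument does not constrain $R(D)$, which depends on $g_R+g_L$.

## 3. A complete test of charged scalar contributions

We now allow every dimension-six $b\to c\tau\nu$ operator. Besides arbitrary scalar terms, the Lagrangian contains $-4G_FV_{cb}/\sqrt2$ times

$$
\begin{aligned}
\sum_a\Big\{&[\bar c\gamma^\mu(C_L^aP_L+C_R^aP_R)b][\bar\tau\gamma_\mu P_L\nu_a]+C_T^a[\bar c\sigma^{\mu\nu}P_Lb][\bar\tau\sigma_{\mu\nu}P_L\nu_a]\\
+&[\bar c\gamma^\mu(C_L'^aP_L+C_R'^aP_R)b][\bar\tau\gamma_\mu P_R\nu_a]+C_T'^a[\bar c\sigma^{\mu\nu}P_Rb][\bar\tau\sigma_{\mu\nu}P_R\nu_a]\Big\}.
\end{aligned}\tag{9}
$$

We call the new physics *purely scalar* if $\|C_L\|=1$, $C_L$ involves only massless neutrinos, and all other coefficients in (9) vanish. A rotation of the neutrino basis then turns (9) into the SM interaction. We first take all neutrinos to be massless.

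The existing tests are not sufficient, as two examples show.

- The choice $C_L=\cos\varphi$, $C_R=i\sin\varphi$ leaves the moduli of the vector and axial couplings unchanged. It reproduces $X_1$ and $X_2$ at every $q^2$.
- The choice $C_L=\cos\varphi$, $C_R'=\sin\varphi$ adds the parity image of the SM interaction incoherently (compare [21]). It reproduces the whole $\tau$-spin-summed angular distribution, including the relations of [10].

A complete test must therefore use the $\tau$ spin.

### Transverse amplitudes

In the $\tau\bar\nu$ rest frame, the lepton pair has $J_z=M$, where $M$ is the $D^*$ helicity. The operators produce only $J\le1$, and scalars only $J=0$. The amplitudes with $M=\pm1$ thus have $J=1$ and are free of scalars [22].

Put $\kappa=m_\tau/\sqrt{q^2}$. For each neutrino, the vector and tensor amplitudes are

$$
V_M=(1-\kappa^2)(C_LH_M-C_RH_{-M}),\qquad T_M=(1-\kappa^2)\,C_TG_M.\tag{10}
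$$

The primed amplitudes have the same form, with $G_M$ replaced by $\pm G_{-M}$. The real helicity form factors $H_\pm$ are normalized so that the transverse light-lepton rate is $d\Gamma_T^\ell/dq^2=H_+^2+H_-^2$.

We assume only that $H_+^2\ne H_-^2$ and $(G_+,G_-)\ne(0,0)$ for almost all $q^2$. This says that the vector, axial and tensor form factors do not vanish, as lattice QCD confirms [23].

Take the $\tau$ along the third axis. Its chiral spinor components are $u_{L,R}=\sqrt{E\mp2\lambda|\vec p|}\,\xi_\lambda$, and the ratio of the smaller to the larger is $\kappa$. The vector and tensor bilinears are $u_L^\dagger\vec\sigma v_L$ and $u_R^\dagger\vec\sigma v_L$, with $v_L\propto\xi_\uparrow$. For the spherical basis vectors,

$$
\vec\sigma\cdot\vec e_0\,\xi_\uparrow=\xi_\uparrow,\qquad \vec\sigma\cdot\vec e_{-1}\,\xi_\uparrow=\sqrt2\,\xi_\downarrow .
$$

Right-handed neutrinos follow from $L\leftrightarrow R$ and $v_R\propto\xi_\downarrow$. The amplitudes $\mathcal M_{\lambda\mu}$, for $\tau$ helicity $\lambda$ and spin projection $\mu$ of the pair on the $\tau$ direction, are then

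$$
\begin{aligned}
\mathcal M_{-,-1}&=\mathcal A=V+\kappa T,&\qquad \sqrt2\,\mathcal M_{+,0}&=\mathcal B=\kappa V+T,\\
\mathcal M_{+,+1}&=\mathcal A'=V'+\kappa T',&\qquad \sqrt2\,\mathcal M_{-,0}&=\mathcal B'=\kappa V'+T'.
\end{aligned}\tag{11}
$$

Each is a doublet in $M$. Primed and unprimed amplitudes have opposite antineutrino helicity and do not interfere.

With $\Psi=(\mathcal A,\mathcal B/\sqrt2,\mathcal A',\mathcal B'/\sqrt2)$, the transverse rate is $d\Gamma_T/dq^2=\sum_a\|\Psi^a\|^2$. In the SM,

$$
\Psi\propto(n,\ \kappa n/\sqrt2,\ 0,\ 0),\qquad n=(\cos\omega,\sin\omega)\propto(H_+,H_-).\tag{12}
$$

Let $\Gamma_\perp$ be the rate carried by the components of the $\Psi^a$ orthogonal to (12). Using Pauli matrices in $M$, with $\sigma_0=1$, define

$$
A_i=\sum_a\mathcal A^\dagger\sigma_i\mathcal A,\qquad B_i=\sum_a\mathcal B^\dagger\sigma_i\mathcal B,\qquad I_i=\sum_a\mathrm{Re}\,\mathcal A^\dagger\sigma_i\mathcal B,\tag{13}
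$$

and likewise for the primed amplitudes.

### The visible distribution

Consider $D^*\to D\pi$ and the SM decay $\tau\to h\nu$, with analyzing power $\alpha\ne0$. For $h=\pi,K$ one has $\alpha=1$. We require $m_h<0.96$ GeV, so $h=\rho$ is also allowed. The two branching fractions are divided out below.

In the $\tau$ frame, $h$ has velocity $v$ and makes an angle $\vartheta$ with the $\tau$ flight direction. Put $y=\cos\vartheta$. The $\tau$ velocity in the pair frame is $\beta=(1-\kappa^2)/(1+\kappa^2)$, and the mass condition ensures $\beta<v$. In that frame, up to a common factor, $h$ has energy and momentum

$$
1+\beta vy,\qquad p_\parallel=\beta+vy,\qquad p_\perp=v\sqrt{(1-\beta^2)(1-y^2)}.\tag{14}
$$

The measured energy therefore fixes $y$, $p=(p_\parallel^2+p_\perp^2)^{1/2}$, and the angle $\psi$ between $h$ and the $\tau$.

Quantize the spin of the pair along $h$, with projection $k$. Integrating over the unobserved azimuth of the $\tau$ about $h$ removes the interference between different $k$. What remains is

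$$
W_k=\sum d^1_{\mu k}(\psi)\,d^1_{\mu'k}(\psi)\,\mathcal D_{\lambda\lambda'}\,\mathcal M_{\lambda\mu}\mathcal M^*_{\lambda'\mu'},\qquad
\mathcal D=\frac12\begin{pmatrix}1+\alpha y&\alpha\sin\vartheta\\ \alpha\sin\vartheta&1-\alpha y\end{pmatrix}.\tag{15}
$$

Both amplitudes in each term belong to the same antineutrino state, and $W_k$ is a matrix in $M$.

The sums $\sum W_k$, $\sum kW_k$ and $\sum(3k^2-2)W_k$ follow from the spin-one matrix elements of $1$, $J_\psi$ and $3J_\psi^2-2$, where $J_\psi=J_3\cos\psi+J_1\sin\psi$. Contracting them with $\sigma_0$, $\sigma_3$ and $\sigma_i$ ($i=0,1$), respectively, gives

$$
\begin{aligned}
2F_0&=(A_0+\tfrac12B_0')(1-\alpha y)+(A_0'+\tfrac12B_0)(1+\alpha y),\\
2F_1&=[A_3'(1+\alpha y)-A_3(1-\alpha y)]\cos\psi+\alpha(I_3+I_3')\sin\vartheta\sin\psi,\\
2F_2^{(i)}&=[(A_i-B_i')(1-\alpha y)+(A_i'-B_i)(1+\alpha y)]P_2(\cos\psi)\\
&\quad-3\alpha(I_i-I_i')\sin\vartheta\sin\psi\cos\psi .
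\end{aligned}\tag{16}
$$

Let $\theta$ be the polar angle of $h$, $\theta_D$ the $D^*$ helicity angle, and $\chi$ the angle between the two visible planes. The $D^*$ decay supplies a factor $Y_{1M}$, and the rotation to the $h$ direction supplies $D^{1*}_{Mk}$. Using

$$
(d^1_{1,\pm1})^2=\tfrac13\pm\tfrac12\cos\theta+\tfrac16P_2,\qquad (d^1_{10})^2=\tfrac13(1-P_2),\qquad d^1_{1k}d^1_{-1,k}=\tfrac14(3k^2-2)\sin^2\theta,
$$

we obtain

$$
\frac{d\Gamma}{dq^2\,dy\,d\cos\theta_D\,d\cos\theta\,d\chi}=\frac{3\sin^2\theta_D}{8\pi}\Big[\tfrac12F_0+\tfrac34\cos\theta\,F_1+\tfrac14P_2(\cos\theta)F_2^{(0)}-\tfrac38\sin^2\theta\cos2\chi\,F_2^{(1)}\Big]+\dots\tag{17}
$$

The omitted terms contain all the scalar dependence. Each is proportional to $\cos\chi$, $\sin\chi$ or $\sin2\chi$, or is independent of $\chi$ and proportional to $\cos^2\theta_D$.

With $t=\frac12(3-5\cos^2\theta_D)$, the four weights

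$$
t,\qquad 2t\cos\theta,\qquad 10\,t\,P_2(\cos\theta),\qquad -5\sin^2\theta\cos2\chi\tag{18}
$$

remove the omitted terms and return $F_0$, $F_1$, $F_2^{(0)}$ and $F_2^{(1)}$, respectively.

The same weights can be applied to the light-lepton mode, with the lepton in place of $h$. The first, second and fourth return $d\Gamma_T^\ell/dq^2$ times $1$, $-\cos2\omega$ and $\sin2\omega$. Thus $\omega(q^2)$ is measured.

It remains to separate the terms in (16). Put $Q=p_\parallel^2-p_\perp^2/2$. By (14), the functions $F_0$, $pF_1$ and $p^2F_2^{(i)}$ are linear combinations of the polynomials

$$
\{1\mp\alpha y\},\qquad\{(1\mp\alpha y)p_\parallel,\ 1-y^2\},\qquad\{(1\mp\alpha y)Q,\ (1-y^2)p_\parallel\}.\tag{19}
$$

Each set is linearly independent. At $y=\pm1$ the third member vanishes, while $p_\parallel=\beta\pm v$ and $Q=(\beta\pm v)^2$ do not. Since $\alpha\ne0$, these two points force the first two coefficients of a vanishing combination to be zero, and the third follows.

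For a set $\{\phi_r\}$, the Gram matrix $K_{rs}=\int_{-1}^1\phi_r\phi_s\,dy$ is therefore invertible. The polynomial weight $\sum_s(K^{-1})_{rs}\phi_s(y)$ extracts the coefficient of $\phi_r$. Combined with (18), this gives bounded event weights, depending only on kinematics, for

$$
\begin{gathered}
m_1=A_0+\tfrac12B_0',\qquad m_2=A_0'+\tfrac12B_0,\qquad m_3=A_0-B_0',\qquad m_4=A_0'-B_0,\\
m_5=I_0-I_0',\qquad m_6=A_3,\qquad m_7=A_1-B_1'.
\end{gathered}\tag{20}
$$

### A positive observable

Fix any closed $q^2$ bin above threshold, and define $Z=\int_{\rm bin}z\,dq^2$ with

$$
\begin{aligned}
z={}&\tfrac13\big[(7+2\kappa^2)m_1+(4+2\kappa^2)m_2-(4-\kappa^2)m_3-(1-\kappa^2)m_4\big]\\
&-2\kappa\,m_5-\cos2\omega\,m_6-\sin2\omega\,m_7 .
\end{aligned}\tag{21}
$$

The first line equals $(1+\kappa^2)(A_0+A_0')+B_0+\frac52B_0'$. Let the subscripts $\parallel$ and $\perp$ denote components along $n$ and $(-\sin\omega,\cos\omega)$. Then

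$$
2\sum_a|\mathcal A_\perp|^2=A_0-\cos2\omega\,A_3-\sin2\omega\,A_1,
$$

and (21) becomes a sum of non-negative terms:

$$
z=\sum_a\Big\{|\mathcal B-\kappa\mathcal A|^2+2|\mathcal A_\perp|^2+|\mathcal B'+\kappa\mathcal A'|^2+|\mathcal A'|^2+\mathcal B'^\dagger\big(\tfrac32+\sin2\omega\,\sigma_1\big)\mathcal B'\Big\}.\tag{22}
$$

The second observable is $X_1=\Gamma_T/\Gamma^\ell$, with $\Gamma_T$ integrated over the same bin. By (10) and (11), its SM value also follows from light-lepton data:

$$
X_1^{\rm SM}=\frac1{\Gamma^\ell}\int_{\rm bin}(1-\kappa^2)^2\Big(1+\frac{\kappa^2}2\Big)\,d\Gamma_T^\ell .\tag{23}
$$

These two numbers answer question B.

**Result B.** *For arbitrary scalar couplings and any number of massless neutrinos,*

$$
\Gamma_\perp\le Z\le8\,\Gamma_\perp .\tag{24}
$$

*The new physics is purely scalar if and only if $Z=0$ and $X_1=X_1^{\rm SM}$.*

To prove (24), put $d=\mathcal B-\kappa\mathcal A=(1-\kappa^2)T$. The squared norm of the part of $\Psi$ orthogonal to (12) is

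$$
\frac{|d_\parallel|^2}{2+\kappa^2}+|\mathcal A_\perp|^2+\tfrac12|\mathcal B_\perp|^2+|\mathcal A'|^2+\tfrac12|\mathcal B'|^2 .\tag{25}
$$

The eigenvalues of the matrix in (22) lie between $\frac12$ and $\frac52$. The lower bound then follows from $\frac12|\mathcal B_\perp|^2\le|d_\perp|^2+|\mathcal A_\perp|^2$.

For the upper bound, apply $|\mathcal B\pm\kappa\mathcal A|^2\le3(|\mathcal A|^2+\frac12|\mathcal B|^2)$ to the $\perp$ components and to the primed amplitudes. The unprimed terms of (22) are at most 5 times those of (25), and the primed terms at most 8 times.

Now suppose $Z=0$. Every term of (22) then vanishes for almost all $q^2$ in the bin.

1. From $d=0$ we get $T=0$, hence $C_T=0$.
2. Then $\mathcal A_\perp=V_\perp=-(1-\kappa^2)\,C_R\,(H_+^2+H_-^2)^{1/2}\cos2\omega$. Since $\cos2\omega\ne0$, we get $C_R=0$.
3. From $\mathcal A'=\mathcal B'=0$ and $\kappa<1$ we get $V'=T'=0$. Since $H_+^2\ne H_-^2$, all primed coefficients vanish.
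4. What remains gives $X_1=\|C_L\|^2X_1^{\rm SM}$.

This proves sufficiency. Necessity follows by inserting (12) into (22) and using (23).

A limit on $Z$ also bounds individual couplings, with no cancellation among operators. Since $V_\perp=\mathcal A_\perp-\kappa d_\perp/(1-\kappa^2)$, the Cauchy–Schwarz inequality gives

$$
Z\ge\|C_R\|^2\int_{\rm bin}\frac{2(1-\kappa^2)^4}{1+\kappa^4}\cos^22\omega\;d\Gamma_T^\ell,\qquad
Z\ge\|C_T\|^2\int_{\rm bin}(1-\kappa^2)^4(G_+^2+G_-^2)\,dq^2 .\tag{26}
$$

The first bound involves only measured quantities. An error $\delta$ in $\omega$ preserves the positivity of (22) and shifts its SM value only by $2A_0\sin^2\delta$.

Two observables are the minimum. For real $C_L=s$ and $C_R'=r$, any single weighted rate equals $s^2N+r^2N'$, where $N$ is its SM value. If $N=0$, every $s$ passes the test at $r=0$. If $N\ne0$, every small $r\ne0$ passes for a suitable $s$.

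### Massive neutrinos

A neutrino of mass $m_a$ lowers the $\tau$ rapidity in the pair frame from $\zeta_0=-\ln\kappa$ to $\zeta$, where

$$
\cosh\zeta_0-\cosh\zeta=\frac{m_a^2}{2m_\tau\sqrt{q^2}} .\tag{27}
$$

This shift can be measured without knowing the $\tau$ polarization. Let $\eta$ be the rapidity of $h$ in the pair frame, $\eta_0=\ln(m_\tau/m_h)>\zeta_0$, and $\xi=\eta-\eta_0$. Define

$$
f(\eta)=\frac{\sinh\eta_0\cosh2\xi+\frac12\cosh\eta_0\sinh2\xi}{\sinh\eta}.\tag{28}
$$

The true decay cosine $y_*$ satisfies $\cosh\eta=\cosh\eta_0\cosh\zeta+y_*\sinh\eta_0\sinh\zeta$. So $\xi$ runs over $[-\zeta,\zeta]$, with $dy_*=\sinh\eta\,d\xi/(\sinh\eta_0\sinh\zeta)$. Dropping the terms odd in $\xi$ gives

$$
\frac12\int f\,dy_*=\cosh\zeta,\qquad\int y_*f\,dy_*=0.\tag{29}
$$

The second relation uses $\int_{-\zeta}^{\zeta}(\cosh2\xi\cosh\xi+\frac12\sinh2\xi\sinh\xi)\,d\xi=\sinh2\zeta\cosh\zeta$.

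The distribution of $y_*$ is linear for any polarization. The weight $t\,(\cosh\zeta_0-f)$ therefore measures exactly

$$
U(q^2)=\sum_a\frac{m_a^2}{2m_\tau\sqrt{q^2}}\,\frac{d\Gamma_T^a}{dq^2}\ \ge0 .\tag{30}
$$

Let $w$ be the event weight of (21), still evaluated with massless kinematics. It is smooth in $\vec p_h$ on the shell $|\xi|\le\zeta_0$, which contains the events for all masses. Hence $L(q^2)=\sup E_h|\nabla_{\vec p_h}w|$ is finite, and it is bounded in the bin. Set

$$
\Lambda(q^2)=1+\frac{L\,\zeta_0}{\cosh\zeta_0-1},\qquad \widehat Z=\int_{\rm bin}(z+\Lambda U)\,dq^2 .\tag{31}
$$

**Result B for arbitrary masses.** *One has $\widehat Z\ge0$. Among the neutrinos that can be produced in the bin, the new physics is purely scalar if and only if $\widehat Z=0$ and $X_1=X_1^{\rm SM}$.*

For the proof, note that a massive neutrino also has four helicity amplitudes for each $M$, which we again collect in $\Psi$. The $D^*$ weights remove the longitudinal terms as before.

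At fixed $\Psi$, the joint distribution of the $D$ direction, the $\tau$ direction and the rest-frame $h$ direction does not depend on $\zeta$. It is positive, with total weight $\|\Psi\|^2$. At fixed values of these directions, $|d\vec p_h/d\zeta|=E_h$.

At $\zeta=\zeta_0$ the integral of $w$ is the non-negative form (22). At the true $\zeta$ it is therefore at least $-L(\zeta_0-\zeta)\|\Psi\|^2$. Convexity gives

$$
\cosh\zeta_0-\cosh\zeta\ge(\zeta_0-\zeta)\,\frac{\cosh\zeta_0-1}{\zeta_0}.
$$

Each massive species thus contributes at least $m_a^2\|\Psi\|^2/(2m_\tau\sqrt{q^2})$ to $z+\Lambda U$. The contributions of massless species are unchanged. So $\widehat Z\ge0$, and $\widehat Z=0$ forces $\Psi=0$ for every massive species.

Up to signs and nonzero factors, $\Psi$ is obtained from $(V,T,T',V')$ by the tensor product of two matrices $\left(\begin{smallmatrix}1&\varrho\\ \varrho&1\end{smallmatrix}\right)$, one for each lepton. Here $\varrho=\sqrt{(E-|\vec p|)/(E+|\vec p|)}$, which is below 1 above threshold. The map is invertible, so all vector and tensor couplings of the massive species vanish. The massless argument then completes the proof. The converse is immediate, because scalars do not contribute to the transverse amplitudes for any mass.

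## 4. Summary

With flavor-diagonal Higgs couplings, the timelike $B\to D^*\tau\nu$ amplitude is a convex combination of the SM amplitude and two leptonic amplitudes, up to one light-quark coupling. This yields the sharp ceiling (7) for any number of doublets. Giving up family universality is not enough to raise $R(D^*)$ by more than about 2%, unless the light-quark couplings are large.

The scalar hypothesis itself can be decided by two numbers measured in a single $q^2$ bin. One is the known observable $X_1$. The other is a non-negative weighted rate that detects tensor operators, right-handed quark currents, and non-scalar couplings to right-handed or massive neutrinos. The only hadronic quantities needed to evaluate them come from $B\to D^*\ell\nu$ data.

The test is demanding. It needs a reconstructed $B$ momentum, its weights are large, and $Z$ is quadratic in the non-scalar couplings. Interference observables will usually be more sensitive to a single small coupling. We have not studied backgrounds, acceptance or experimental reach, and QED corrections would have to be included in a precision application.
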